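\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\ortho}[1]{\textsc{OrthoSEFE}-$#1$}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Simultaneous Orthogonal Planarity of Two Graphs with an Arbitrary Shared Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \ortho{2} problem asks whether two graphs on the same $n$ vertices have planar orthogonal drawings that agree on the vertices and on the shared edges. Angelini et al.\ solved it in polynomial time when the shared graph is biconnected and the union graph has maximum degree five. We give algorithms for all instances. Suppose that the shared graph has $c$ components and that $t$ vertices have degree two in the shared graph and degree six in the union graph. Then the problem can be solved deterministically in time $2^{c+t}n^{O(1)}$, and also in time $2^{O(\sqrt{cn})}$.

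We also show that the exponent $c$, already for union degree five, and the exponent $\sqrt{cn}$, over the whole range of $c$, cannot be lowered by a polynomial factor, unless \textsc{3Sat} with $N$ clauses can be solved in time $2^{O(N^{1-\delta})}$ for some $\delta>0$.
\end{abstract}

\section{Introduction}

Let $G_1=(V,E_1)$ and $G_2=(V,E_2)$ be planar graphs on a common set of $n$ vertices. Their \emph{shared graph} is $G_\cap=(V,E_1\cap E_2)$ and their \emph{union graph} is $G_\cup=(V,E_1\cup E_2)$. The edges of $G_\cap$ are \emph{shared}, and all other edges are \emph{exclusive}. A \emph{simultaneous embedding with fixed edges} (SEFE) is a pair of planar drawings of $G_1$ and $G_2$ that agree on $G_\cap$.

For a long time the existence of a SEFE could be tested efficiently only in special cases, for instance when $G_\cap$ is biconnected~\cite{adfpr,hjl} or connected~\cite{ft,bfr}, or when suitable parameters are bounded~\cite{fpr23}. Very recently, Fink, Pfretzschner, and Rutter~\cite{fpr26} gave a cubic-time test for all pairs of graphs.

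Angelini et al.~\cite{source} introduced the orthogonal version \ortho{k}, in which $k$ graphs of maximum degree~4 have to be drawn on the grid. They proved NP-completeness for three graphs that share a cycle, and for two graphs that share a cycle and isolated vertices. Their main algorithmic result is a polynomial-time test for two graphs, provided that $G_\cap$ is biconnected and $G_\cup$ has maximum degree~5. It reduces the shared graph to a cycle and then solves an instance of planar \textsc{Not-All-Equal 3Sat} (\textsc{Nae3Sat}). We know of no later publication that weakens either hypothesis.

The orthogonal problem is harder than SEFE because of the vertices that have degree~2 in $G_\cap$ and degree 5 or~6 in $G_\cup$. At such a vertex the two graphs compete for two free ports. A vertex of degree~5 imposes a not-all-equal constraint, and a vertex of degree~6 imposes a 2-in-4 constraint. We show that, after some preprocessing, these constraints always lie on surfaces whose genus is controlled by the number of components of $G_\cap$, whatever these components look like.

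\medskip\noindent{\bf Contributions and Outline.}
Throughout, $c$ is the number of components of $G_\cap$, isolated vertices included, and $t$ is the number of vertices that have degree~2 in $G_\cap$ and degree~6 in $G_\cup$.

\begin{theorem}\label{th:main}
\ortho{2} can be solved deterministically
(a)~in time $2^{c+t}n^{O(1)}$, and
(b)~in time $2^{O(\sqrt{cn})}$.
\end{theorem}

The instances solved in~\cite{source} have $c=1$ and $t=0$. Part~(a) is polynomial whenever $c+t=O(\log n)$, and part~(b) is subexponential whenever $c=o(n)$, with no restriction on the union graph. Unless $\mathrm{P}=\mathrm{NP}$, part~(a) has no analogue for three graphs: in the hard instances of~\cite[Theorem~3]{source} the shared graph is a cycle and only one of the three graphs has vertices of degree~4.

Together with our hardness results, we obtain the following picture in terms of the maximum degree of $G_\cup$. The first line follows from~\cite{source,fpr26}. The last column lists running times that, for any $\eps>0$, would solve \textsc{3Sat} with $N$ clauses in time $2^{O(N^{1-\delta})}$ for some $\delta>0$.
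\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
maximum degree & upper bound & excluded\\
\hline
at most 4 & $n^{O(1)}$ & \\
5 & $2^{c}\,n^{O(1)}$ & $2^{O(c^{1-\eps})}n^{O(1)}$\\
6 or more, $c\le n^\gamma$, $0\le\gamma\le1$ & $2^{O(n^{(1+\gamma)/2})}$ & $2^{O(n^{(1+\gamma)/2-\eps})}$\\
\hline
\end{tabular}
\end{center}
We do not rely on the Exponential Time Hypothesis. Running times of the above form for \textsc{3Sat} are the kind ruled out by the weaker hypothesis SH of~\cite{sh}.

Section~\ref{se:prelim} fixes the combinatorial description of the problem. Section~\ref{se:hard} proves the hardness results. Section~\ref{se:cubic} solves the instances in which both graphs are subcubic, and Section~\ref{se:general} reduces all instances to these. Section~\ref{se:concl} discusses what remains open, in particular the optimal dependence on~$t$. The two proofs omitted from Section~\ref{se:general} are given in full in the Appendix.

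\section{Preliminaries}\label{se:prelim}

We identify edge sets with vectors over $\F$. For a function $u$ from the vertices of a graph to $\F$, the \emph{cut} $\delta u$ is the set of edges whose ends have different values. The cuts form the orthogonal complement of the cycle space. A \emph{bridge} is an edge that lies on no cycle. Two other edges belong to the same \emph{series class} if they lie on exactly the same cycles; for distinct edges this means that they form a 2-edge-cut. A \emph{theta graph} consists of three internally disjoint paths between two \emph{poles}. Logarithms are binary.

\paragraph{\bf Embedding Constraints.}
Embeddings are on the oriented sphere, and we identify an embedding of a connected graph with its rotation system. Two embeddings of $G_1$ and $G_2$ can be drawn as a SEFE if and only if they induce the same embedding of $G_\cap$~\cite{js}, and we then call the pair of embeddings a SEFE too. The \emph{shared degree} of a vertex is its degree in $G_\cap$. At a vertex of shared degree~2, an exclusive edge leaves on one of the two \emph{sides} of the path formed by the shared edges.

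\begin{theorem}[{Angelini et al.~\cite[Theorem 1]{source}}]\label{th:char}
An instance of \ortho{2} is positive if and only if it has a SEFE with the following properties.
\begin{description}
\item[(O1)] If two exclusive edges of one graph leave a vertex of shared degree~2 on the same side, then all exclusive edges leave it on that side.
\item[(O2)] All exclusive edges at a vertex of shared degree~3 lie between the same two shared edges.
\end{description}
\end{theorem}

Suppose that $G_1$ and $G_2$ are connected. Let $Z$ be an oriented shared cycle and let $p$ be a vertex not on $Z$. A \emph{probe} from $p$ to $Z$ in $G_i$ is a path from $p$ that meets $Z$ only in its last vertex. In an embedding of $G_i$, the rotation at this last vertex tells on which side of $Z$ the vertex $p$ lies. Two planar rotation systems form a SEFE if and only if
\begin{description}
\item[(S1)] they induce the same rotations on $G_\cap$, and
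\item[(S2)] for every shared cycle $Z$, every vertex $p$ of $G_\cap$ that is not on $Z$ lies on the same side of $Z$ in both.
\end{description}
Given (S1), it suffices to check (S2) for cycles $Z$ from a set that spans the cycle space of $G_\cap$, and for $p$ outside the component of $Z$; compare~\cite{bkr}. Indeed, within the component we can use a shared probe. Otherwise the two embeddings put $p$ into two faces of the component, and $Z$ violates (S2) if and only if it crosses a fixed dual path between these faces an odd number of times.

\paragraph{\bf Sites.}
Our algorithms work with the following variant of the problem. A \emph{site instance} consists of two connected loopless multigraphs $G_1,G_2$ of maximum degree at most~4, whose vertex sets may differ, and a set of vertex-disjoint \emph{sites}. The graph $G_\cap$ consists of the common vertices and edges, and no exclusive edge is incident to a vertex of shared degree~3.

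A site is a shared edge whose two ends have shared degree~2 and are together incident to at most two exclusive edges of each graph. A \emph{pattern} assigns a side to each of these exclusive edges. The site comes with a set of \emph{allowed} patterns, which is closed under exchanging the two sides. It is \emph{heavy} if it has four exclusive edges. A \emph{solution} is a SEFE that has an allowed pattern at every site.

\section{Hardness Results}\label{se:hard}

We prove the following two theorems by one construction.

\begin{theorem}\label{th:five}
A 3-CNF formula with $N$ clauses can be transformed in polynomial time into an equivalent instance of \ortho{2} with $O(N)$ vertices whose union graph has maximum degree~5.
\end{theorem}

\begin{theorem}\label{th:six}
Given a 3-CNF formula with $N$ clauses and an integer $b$ with $1\le b\le N$, one can construct in polynomial time an equivalent instance of \ortho{2} with $O(N^2\log^2(2b)/b)$ vertices whose union graph has maximum degree at most~6 and whose shared graph consists of at most $b$ disjoint paths.
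\end{theorem}

A \emph{network} consists of \emph{registers}, each of type 1 or~2, and \emph{rows}. A row is a nonempty sequence of Boolean variables, and different rows have different variables. Each row leaves one register and enters a register of the other type. Its \emph{color} is the type of the register that it leaves.

At every register, the entering rows are listed from left to right, and their concatenation is the sequence of \emph{inputs}. The leaving rows give the \emph{outputs} in the same way. The register carries a list of \emph{gates} of three kinds:
\[
\text{\emph{copy}: } y=x \text{ or } y=\neg x,\qquad
\text{\emph{select}: } y\in\{x,x'\},\qquad
\text{\emph{sum}: } x+x'=y+y'.
\]
Here $x,x'$ are consecutive inputs from one row, $y,y'$ are consecutive outputs from one row, and the sums are taken in $\mathbb Z$. If one gate precedes another, then all its inputs are weakly to the left of all inputs of the other, and likewise for the outputs. An input occurs in at most four copy gates of the register and an output in at most one. A select gate is the first gate of its output.

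Some rows are declared \emph{internal}. An internal row must be the only row that leaves its first register and the only one that enters its second register. We require that the internal rows string the registers together into paths, called \emph{boxes}, and that the remaining rows of each color form a forest on the boxes.

\begin{lemma}\label{le:network}
A network can be transformed in polynomial time into an instance of \ortho{2} of linear size that is positive if and only if all gates can be satisfied. The shared graph consists of one path for each box. The union graph has maximum degree at most~6, and at most~5 if there are no sum gates.
\end{lemma}

\begin{proof}
Every variable gets two \emph{strips}, one for each register of its row. A strip is a sequence of vertices $z_1,\dots,z_{13}$ with edges $z_jz_{j+2}$ for $1\le j\le11$, called \emph{odd} or \emph{even} according to the parity of $j$. A \emph{rung} joins the vertices $z_2$ of the two strips. All these edges are exclusive edges of $G_i$, where $i$ is the color of the row.

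For a register, form one vertex sequence by listing, for each entering row, a new vertex called a \emph{post}, the strips of the variables of the row, and another post. Form a second sequence from the leaving rows in the same way. Then identify vertices as follows.
\begin{itemize}
\item For a sum gate, identify $z_{13}$ of $x$, $z_1$ of $x'$, $z_{13}$ of $y$, and $z_1$ of $y'$.
\item For a select gate, identify $z_{13}$ of $x$, $z_1$ of $x'$, and $z_1$ of $y$.
\item For the $m$-th copy gate of $x$, identify $z_{12}$ of $y$ with $z_{2m+2}$ of $x$ if the gate is $y=x$, and with $z_{2m+1}$ of $x$ if it is $y=\neg x$.
\end{itemize}
By the conditions on the gates, some linear order extends both sequences. Turn it into a shared path, directed from left to right for type~1 and from right to left for type~2. Posts are not identified with anything. Hence we may assume that this path starts with a post of an entering row and ends with a post of a leaving row, whenever such rows exist. No edge of an output strip has two identified ends, so no two edges coincide.

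For each row, join its two left posts, and also its two right posts, by an edge of its color. Together with the two subpaths between the posts, these edges form a cycle, and the directions of the subpaths agree along it. We call this cycle with its chords, namely the strip edges and rungs of the row, a \emph{ladder}. For an internal row, one of the two new edges runs from the end of the first register to the start of the second, and we make it shared. The claims on the size, the shared graph, and the degrees now hold by construction.

The ladders of color $i$ are disjoint, and each meets one or two boxes in a subpath. By the forest condition, contracting them turns $G_i$ into a forest. Thus they are the nontrivial blocks of $G_i$ and can be embedded independently. As $G_\cap$ consists of paths, any two embeddings of $G_1$ and $G_2$ form a SEFE.

An embedding of a ladder amounts to assigning sides to its chords so that alternating chords get different sides~\cite{ap}. The alternating pairs are the consecutive edges $z_jz_{j+2}$, $z_{j+1}z_{j+3}$ of a strip, and each rung with the edges $z_1z_3$ of its two strips. So each variable has exactly two states, independently of all others. Its odd edges lie on one side, and its even edges and its rung lie on the other. Call the variable true if the odd edges lie on the left.

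Only the vertices of the gates have exclusive edges of both graphs. At the vertex of a sum gate, (O1) says that both graphs have equally many edges on the left. At the vertex of a select gate, it says that the single edge is on the side of one of the other two. At the vertex of a copy gate, it says that the even edge $z_{10}z_{12}$ of $y$ is on the side of the two edges of $x$, which are both even for $y=x$ and both odd for $y=\neg x$. These are exactly the conditions of the gates, so Theorem~\ref{th:char} completes the proof.
\end{proof}

By the standard linear reductions, we may start from a \textsc{Nae3Sat} formula of size $O(N)$, with repeated literals allowed. We may also assume that each variable occurs at most four times, since copies of a variable can be tied together by clauses $(x,x,\neg x')$.

A \emph{source} for a set of variables starts with a register without gates. Then come an internal row containing the variables and a register whose copy gates output one literal for each occurrence. A \emph{sink} for a set of clauses receives their literals in an internal row, grouped by clause. For a clause $(\ell_1,\ell_2,\ell_3)$ it has an output $y$ with the gates $y\in\{\ell_1,\ell_2\}$ and $y=\neg\ell_3$. These can be satisfied if and only if the three literals are not all equal. The outputs form an internal row that enters a last register without gates. By inserting registers of copy gates, we can prescribe the colors of the rows that enter and leave a box.

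\begin{proof}[of Theorem~\ref{th:five}]
Use a source for each variable, a sink for each clause, and a box with one copy gate for each occurrence. This box is entered from the source of its variable by a row of color~1, and it is left towards the sink of its clause by a row of color~2. A sink first copies its three inputs into one row. The rows of each color form a forest of stars, and there are no sum gates. Apply Lemma~\ref{le:network}.
\end{proof}

Up to negations, a sum gate is a 2-in-4 clause, and planar formulas with such clauses are known to be hard~\cite{kkw}. We use sum gates to permute variables. The rest of the next proof follows the routing approach to lower bounds, as used for surfaces in~\cite{ccmm} and with Bene\v{s} networks in~\cite{cdnw}.

\begin{proof}[of Theorem~\ref{th:six}]
Two registers suffice to exchange consecutive variables $x,y$. The first has outputs $p,m,y'$ and gates $x+y=p+m$ and $y'=y$. The second has outputs $p',q$ and gates $p'=p$ and $m+y'=p'+q$. The gates imply $x+q=2m$, so their unique solution has $m=q=x$ and $p'=p=y$. Disjoint pairs can be exchanged in parallel while all other variables are copied. By odd--even transposition sort~\cite{leighton}, a box of size $O(w^2)$ can therefore permute $w$ variables arbitrarily.

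Let $B$ be the largest power of two with $B(6\log B+1)\le b$, so that $B=\Omega(b/\log(2b))$. Distribute the variables evenly over $B$ sources and the clauses over $B$ sinks. The occurrences form a bipartite multigraph between sources and sinks of maximum degree $w=O(N/B)$, which splits into $w$ matchings.

The Bene\v{s} network has $2\log B+1$ levels of $B$ nodes, with $2B$ edges between consecutive levels. Every matching between its first and last level can be routed efficiently along node-disjoint paths~\cite{leighton}. Route all $w$ matchings, and subdivide every edge of the network by a new node. There are now $B(6\log B+1)$ nodes, and each is used by at most $w$ occurrences.

Turn every used node into a box that sorts its occurrences by their next edge, or by their clause in the last level. The boxes of the first level begin with a source, and those of the last level end with a sink. Every used edge becomes a row, of color~1 if it enters a subdivision node and of color~2 otherwise. Again each color forms a forest of stars. The total size is $O(B\log(2B)\,w^2)=O(N^2\log^2(2b)/b)$, and Lemma~\ref{le:network} applies.
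\end{proof}

\begin{corollary}\label{co:lower}
Let $\eps>0$ and let $\gamma\in[0,1]$ be rational. Each of the following would solve \textsc{3Sat} with $N$ clauses in time $2^{O(N^{1-\delta})}$ for some $\delta>0$:
\begin{enumerate}
\item[(a)] an algorithm with running time $2^{O(c^{1-\eps})}n^{O(1)}$ for the instances of \ortho{2} whose union graph has maximum degree~5;
\item[(b)] an algorithm with running time $2^{O(n^{(1+\gamma)/2-\eps})}$ for the instances with $c\le n^\gamma$ whose union graph has maximum degree at most~6.
\end{enumerate}
\end{corollary}

\begin{proof}
Part~(a) follows from Theorem~\ref{th:five}. For~(b), apply Theorem~\ref{th:six} with $b=\lfloor N^{2\gamma/(1+\gamma)}\rfloor$, and subdivide a shared edge until $n\ge N^{2/(1+\gamma)}$. Then $c\le n^\gamma$ and $n=O(N^{2/(1+\gamma)}\log^2N)$.
\end{proof}

\section{Both Graphs are Subcubic}\label{se:cubic}

In this section we solve site instances in which $G_1$ and $G_2$ have maximum degree at most~3 (Theorem~\ref{th:cubic}). We first describe all SEFEs as the cuts of an auxiliary graph. We then split this graph into independent parts (Lemma~\ref{le:parts}) and show that each part is close to planar (Lemmas~\ref{le:codim} and~\ref{le:surface}). We start with a standard description of the embeddings of a subcubic graph.

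\begin{lemma}\label{le:flip}
Let $\rho$ be a planar rotation system of a connected subcubic multigraph $H$, and let $u\colon V(H)\to\F$. The following are equivalent.
\begin{enumerate}
\item[(i)] Reversing the rotations at the vertices with $u=1$ gives a planar rotation system.
\item[(ii)] $u(x)=u(y)$ whenever $x$ and $y$ are joined by three edge-disjoint paths.
\item[(iii)] $\delta u$ contains an even number of edges of every series class.
\end{enumerate}
\end{lemma}

\begin{proof}
The three paths in (ii) form a theta graph, since $H$ is subcubic. In any embedding the rotations at its poles are mirror images, so (i) implies (ii).

Deleting a series class from its 2-edge-connected component leaves 2-edge-connected pieces, possibly single vertices, which the class joins in a ring. The two vertices at which the ring enters and leaves a piece are equal or joined by three edge-disjoint paths. Summing around the ring shows that (ii) implies (iii).

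Under (iii), $\delta u$ is a sum of bridges and 2-edge-cuts. Mirroring one side of such a cut preserves planarity, which gives (i).
\end{proof}

Let $\Pi$ consist of disjoint copies of $G_1$ and $G_2$, together with a \emph{vertical edge} $v^1v^2$ for every vertex $v$ of $G_\cap$. Superscripts indicate the copy. Fix planar rotation systems of $G_1$ and $G_2$, rejecting if there are none. Every other pair of rotation systems arises from some $u\colon V(\Pi)\to\F$ by reversing the rotations at the vertices with $u=1$.

By Lemma~\ref{le:flip}, planarity, (S1), and (S2) amount to polynomially many equations that prescribe sums $u(x)+u(y)$. So we can find a SEFE in polynomial time, or reject. From now on we use this SEFE as the fixed pair of rotation systems. Then $u$ describes a SEFE if and only if the following hold.
\begin{description}
\item[(E1)] On each copy, $u$ satisfies the conditions of Lemma~\ref{le:flip}.
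\item[(E2)] $u(v^1)=u(v^2)$ for every vertex $v$ of shared degree~3.
\item[(E3)] $u(w_1^1)=u(w_2^2)$ whenever probes in $G_1$ and $G_2$ from a shared vertex $p$ to a shared cycle $Z$ end at $w_1$ and $w_2$, respectively.
\end{description}
Let $\Gamma$ be obtained from $\Pi$ by identifying all vertices whose values are forced to be equal, and by deleting the vertical edges at the vertices of shared degree~3, which have become loops. It can be computed in polynomial time, and its cuts are exactly the sets $\delta u$ for which $u$ describes a SEFE.

The \emph{square} of a shared edge $vv'$ consists of its two copies and of the undeleted vertical edges at $v$ and $v'$. The \emph{cells} of $\Gamma$ are the squares and the copies of the series classes of $G_1$ and $G_2$. Every cut meets every cell in an even number of edges, so the cells belong to the cycle space of $\Gamma$. Moreover, \emph{every edge lies in at most two cells}: a vertical edge lies in at most two squares, and any other edge lies in at most one square and one series class.

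The pattern at a site is determined by the values of $u$ at the four \emph{corners} of its square. Complementing all four values exchanges the sides. Hence whether the pattern is allowed depends only on the intersection of $\delta u$ with the square.

For a shared cycle $Z$, let $\widehat Z$ be the union of the squares of its edges. Two edges of $\Gamma$ belong to the same \emph{part} if they lie in exactly the same sets $\widehat Z$. Every cell lies within one part. For a square, this holds because the shared edges at a vertex of shared degree~2 lie on the same cycles. For a series class, it holds by definition. The parts play the role of the S-nodes in~\cite[Section~5]{source}.

\begin{lemma}\label{le:parts}
The intersection of a cut of $\Gamma$ with a part is a cut of $\Gamma$.
\end{lemma}

\begin{proof}
Let $u$ describe a SEFE and let $Z$ be a shared cycle. We show that $\delta u\cap\widehat Z$ is a cut. Then so is $\delta u\setminus\widehat Z$, and the lemma follows by repetition.

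Let $u'$ agree with $u$ on both copies of $Z$. For a vertex $x$ of $G_i$ not on $Z$, put $u'(x^i)=u(w^i)$, where $w$ is the end of a probe from $x$ to $Z$ in $G_i$. This value records whether $x$ changes its side of $Z$, so it does not depend on the probe. The ends of a chord of $Z$ have equal values by (E1), and $u'(p^1)=u'(p^2)$ for every shared vertex $p\notin Z$ by (E3). Hence $u'$ satisfies (E2), and $\delta u'=\delta u\cap\widehat Z$. Every series class of $G_i$ is contained in $Z$ or disjoint from it, so $u'$ satisfies (E1) by Lemma~\ref{le:flip}(iii).

The cycle space of $G_\cap$ is spanned by $Z$, the shared cycles that are vertex-disjoint from $Z$, and the cycles of the shared theta graphs that contain $Z$. Condition (E3) is unchanged for $Z$. It holds for a cycle disjoint from $Z$, since $u'$ has a single value on its two copies.

So consider a shared theta graph with paths $P_1,P_2,P_3$, where $Z=P_1\cup P_2$, and a vertex $p$ in another component of $G_\cap$. By (E1) and (E2), we may complement $u$ if necessary so that it vanishes on both copies of both poles. Let $w_i$ be the first vertex of the theta graph on a path from $p$ in $G_i$. Let $\lambda_j$ be the sum of $u(w_i^i)$ over those $i\in\{1,2\}$ with $w_i\in P_j$.

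If $w_i$ is not on the cycle $P_j\cup P_k$, we obtain a probe by continuing along the third path to a pole. Thus (E3) for this cycle and $p$ reads $\lambda_j=\lambda_k$. At most two of the three values $\lambda_j$ are nonzero, since each $w_i$ makes a nonzero contribution to at most one of them. As they are equal, all three vanish. Passing from $u$ to $u'$ keeps $\lambda_1$ and $\lambda_2$, and $u'$ is zero on the copies of $P_3$. So $u'$ satisfies (E3) as well.
\end{proof}

We regard each part as a subgraph of $\Gamma$. By Lemma~\ref{le:parts}, cuts of the parts can be combined freely into a cut of $\Gamma$. Since the square of a site lies in one part, the parts can be solved independently.

\begin{lemma}\label{le:codim}
The cells contained in a part $H$ span a subspace of codimension at most $c-1$ in the cycle space of $H$.
\end{lemma}

\begin{proof}
Let $Y$ be the space of all edge sets of $H$ that meet every cell evenly. By duality, it suffices to show that every $y\in Y$ that satisfies certain $c-1$ linear equations is a cut of $\Gamma$.

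For a shared vertex $v$, let $y(v)=1$ if $y$ contains the vertical edge at $v$, and let $y(v)=0$ otherwise. Fix a shared vertex $o$. Every cycle of $G_i$ is a union of series classes, so $y$ meets the copy of $G_i$ in a cut of that copy. As $G_1$ and $G_2$ are connected, there is a unique $u\colon V(\Pi)\to\F$ with $u(o^1)=0$ and $u(o^2)=y(o)$ such that $\delta u$ agrees with $y$ on both copies. It depends linearly on $y$ and satisfies (E1).

Since $y$ meets all squares evenly, the function
\[
\kappa(v)=u(v^1)+u(v^2)+y(v)
\]
is constant on each component of $G_\cap$, and $\kappa(o)=0$. Hence $c-1$ linear equations force $\kappa=0$. If they hold, then $\delta u=y$ and (E2) holds.

To check (E3), let $Z$ be a shared cycle. If $H$ is disjoint from $\widehat Z$, then $u$ has a single value on the two copies of $Z$. Otherwise $H\subseteq\widehat Z$. Then $y$ contains no edge of the probes from $p$ and $y(p)=0$, so $u(w_1^1)=u(p^1)=u(p^2)=u(w_2^2)$.
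\end{proof}

The next lemma is a version of Mac Lane's planarity criterion for surfaces; compare~\cite{bd}.

\begin{lemma}\label{le:surface}
Let $H$ be a multigraph with a family of elements of its cycle space that contains each edge at most twice and spans a subspace of codimension at most~$g$. In polynomial time we can compute a multigraph $H'$ with the same edges, and an embedding of each component of $H'$ in a closed surface, with the following properties. The graph $H$ arises from $H'$ by identifying vertices. If $h$ is the total Euler genus of the surfaces and $j$ is the codimension of the cycle space of $H'$ in that of $H$, then $h+j\le g$.
\end{lemma}

\begin{proof}
Decompose every member of the family into edge-disjoint cycles, which can only enlarge the span. At each vertex, link two edge ends once for every such cycle on which they are consecutive. Each end has at most two links, so the links form paths and cycles. Split the vertex into one copy for each of these, and call the result $H'$.

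All our cycles survive in $H'$. Attach a disc along each of them. Every component then becomes a compact surface, possibly with boundary, or is a single edge. The first Betti number over $\F$ of the resulting complex is the codimension of the span of our cycles in the cycle space of $H'$, which is at most $g-j$. Capping the boundary circles does not increase this number, and for a closed surface it equals the Euler genus.
\end{proof}

We need one consequence of the Pfaffian method. Up to a power of two, the sum below is an Ising partition function. It can be written as a dimer partition function on the same surface~\cite{fisher}, and hence as an explicit linear combination of $2^h$ Pfaffians~\cite{tesler,cimasoni}; see~\cite{pham} for a direct formula. The coefficients of the polynomial are then found by interpolation. This is how Galluccio, Loebl, and Vondr\'ak~\cite{glv} compute maximum cuts on surfaces.

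\begin{proposition}\label{pr:pfaff}
Let $H$ be a multigraph with $m$ edges whose components are embedded in closed, possibly non-orientable surfaces of total Euler genus $h$. Give each edge $e$ a weight $\omega_e=\pm z^{a_e}$, where $a_e$ is an integer of bounded absolute value. Then the Laurent polynomial $\sum_D\prod_{e\in D}\omega_e$, summed over all cuts $D$ of $H$, can be computed deterministically in time $2^hm^{O(1)}$.
\end{proposition}

\begin{theorem}\label{th:cubic}
A subcubic site instance with $n$ vertices, $c\ge1$ shared components, and at most $t$ heavy sites can be solved in time $2^{c+t}n^{O(1)}$, and also in time $2^{O(\sqrt{cn})}$.
\end{theorem}

\begin{proof}
It suffices to decide whether a given part $H$ has a cut that satisfies all sites whose squares lie in $H$. Note that $H$ has $O(n)$ edges.

\emph{First bound.} For each heavy site $vv'$, guess whether the cut contains the edge $v^2v'^2$. There are at most $2^t$ combinations of guesses. Now every site constrains only three corners of its square. Add the diagonal that completes these corners to a triangle, and replace the square by the two resulting triangles in the family of cells. Cuts extend uniquely to the new edge, and each edge still lies in at most two cells. The cycle space and the span of the cells both gain one dimension.

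We now use Moret's encoding of \textsc{Nae3Sat} by cuts~\cite{moret}. A forbidden pattern prescribes an even subset of the triangle. The intersection of a cut $D$ with the triangle differs from this subset in no edge or in exactly two edges. Let $\varphi(D)$ be the total number of these differences over all sites and forbidden patterns, plus the number of guesses that are correct for $D$. Then $D$ agrees with the guesses and satisfies all sites if and only if $\varphi(D)$ is twice the number of forbidden patterns plus the number of guesses. Moreover, $\varphi(D)=a_0+\sum_{e\in D}a_e$ for an integer $a_0$ and bounded integers $a_e$. So it suffices to compute $\sum_Dz^{\varphi(D)}$ over the cuts of $H$.

Lemmas~\ref{le:codim} and~\ref{le:surface} give $H'$, $h$, and $j$ with $h+j\le c-1$. Let $\mathcal C$ be a complement of the cycle space of $H'$ in that of $H$, so that $|\mathcal C|=2^j$. The cuts of $H$ are the cuts of $H'$ that are orthogonal to $\mathcal C$. Therefore
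\[
\sum_{D\text{ cut of }H}z^{\varphi(D)}
=2^{-j}\sum_{C\in\mathcal C}\ \sum_{D\text{ cut of }H'}(-1)^{|C\cap D|}\,z^{\varphi(D)}.
\]
By Proposition~\ref{pr:pfaff}, the right-hand side can be computed in time $2^{h+j}n^{O(1)}$.

\emph{Second bound.} For each site, add a new vertex adjacent to the four corners, and replace the square by the four resulting triangles. Again each edge lies in at most two cells, and the codimension is unchanged. Give the new vertex a variable that ranges over the allowed values of the four corners. We obtain a binary constraint satisfaction problem with bounded domains on the enlarged graph $H$.

Apply Lemma~\ref{le:surface} to it. The graph $H'$ has treewidth $O(\sqrt{(h+1)n})$~\cite{dmw}. To recover $H$, first perform identifications that join different components, as long as possible. These change neither the treewidth nor the cycle space. Each remaining identification raises the dimension of the cycle space by one, so there are $j$ of them, and each raises the treewidth by at most one. Since $h+j<c\le n$, the treewidth of $H$ is $O(\sqrt{cn})$. We find a tree decomposition of such a width~\cite{korhonen} and solve the problem by dynamic programming, both in time $2^{O(\sqrt{cn})}$.
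\end{proof}

\section{Arbitrary Instances}\label{se:general}

We now reduce \ortho{2} to the setting of Section~\ref{se:cubic}. The components of $G_\cup$ can be tested separately, so we assume that $G_\cup$ is connected. The first step creates the sites and makes both graphs connected. For ordinary SEFE, connectivity can be assumed by a result of Bl\"asius and Rutter~\cite{br}. We adapt their idea so that it respects degrees and sites.

\begin{lemma}\label{le:sites}
An instance of \ortho{2} with connected union graph can be transformed in polynomial time into an equivalent site instance with $O(n)$ vertices, $c$ shared components, and $t$ heavy sites.
\end{lemma}

The second step splits the vertices of degree~4. A split retains four of the six rotations at a vertex, and we show that some split can always be made without changing the answer. The difficult vertices are those at which planarity alone permits all six rotations. They form chains that alternate between the two graphs, much like the chains of pipes in \textsc{Synchronized Planarity}~\cite{bfr}. Here we must also preserve the sites and the relative positions of the shared components.

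\begin{lemma}\label{le:split}
A site instance with $n$ vertices can be transformed in polynomial time into an equivalent subcubic site instance with $O(n)$ vertices, the same number of shared components, and no more heavy sites.
\end{lemma}

\begin{proof}[of Theorem~\ref{th:main}]
For each component of $G_\cup$, apply Lemma~\ref{le:sites}, then Lemma~\ref{le:split}, and finally Theorem~\ref{th:cubic}.
\end{proof}

\begin{corollary}
\ortho{2} can be solved in polynomial time if the shared graph has $O(\log n)$ components and $O(\log n)$ vertices have degree~6 in the union graph.
\end{corollary}

\section{Conclusions and Future Work}\label{se:concl}

We have given algorithms for all instances of \ortho{2}. For every bound on the degree of the union graph, their exponents are optimal in terms of $n$ and $c$, in the sense of Corollary~\ref{co:lower}.

We have not determined the optimal dependence on $t$. Theorem~\ref{th:main} gives the factor $2^t$, whereas for $c=1$ Theorem~\ref{th:six} only excludes a factor $2^{O(t^{1/2-\eps})}$. Is there an algorithm with running time $2^{O(c+\sqrt{ct})}n^{O(1)}$? Up to constants in the exponent, it would subsume both parts of Theorem~\ref{th:main}. Our lower bounds also leave room for improvements of the exponents by subpolynomial factors.

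\begin{thebibliography}{99}

\bibitem{source}
P.~Angelini, S.~Chaplick, S.~Cornelsen, G.~Da Lozzo, G.~Di Battista, P.~Eades, P.~Kindermann, J.~Kratochv\'il, F.~Lipp, and I.~Rutter.
Simultaneous orthogonal planarity.
In \emph{GD'16}, volume 9801 of \emph{LNCS}, pages 532--545, 2016. arXiv:1608.08427.

\bibitem{adfpr}
P.~Angelini, G.~Di Battista, F.~Frati, M.~Patrignani, and I.~Rutter.
Testing the simultaneous embeddability of two graphs whose intersection is a biconnected or a connected graph.
\emph{J. Discrete Algorithms}, 14:150--172, 2012.

\bibitem{ap}
L.~Auslander and S.~V. Parter.
On embedding graphs in the sphere.
\emph{J. Math. Mech.}, 10(3):517--523, 1961.

\bibitem{bfr}
T.~Bl\"asius, S.~D. Fink, and I.~Rutter.
Synchronized planarity with applications to constrained planarity problems.
In \emph{ESA'21}, 2021. arXiv:2007.15362.

\bibitem{bkr}
T.~Bl\"asius, A.~Karrer, and I.~Rutter.
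Simultaneous embedding: Edge orderings, relative positions, cutvertices.
arXiv:1506.05715, 2015.

\bibitem{br}
T.~Bl\"asius and I.~Rutter.
Disconnectivity and relative positions in simultaneous embeddings.
\emph{Comput. Geom.}, 48(6):459--478, 2015.

\bibitem{bd}
H.~Bruhn and R.~Diestel.
MacLane's theorem for arbitrary surfaces.
\emph{J. Combin. Theory Ser. B}, 99:275--286, 2009.

\bibitem{cimasoni}
D.~Cimasoni.
Dimers on graphs in non-orientable surfaces.
arXiv:0804.4772, 2008.

\bibitem{ccmm}
V.~Cohen-Addad, \'E.~Colin de Verdi\`ere, D.~Marx, and A.~de Mesmay.
Almost tight lower bounds for hard cutting problems in embedded graphs.
arXiv:1903.08603, 2019.

\bibitem{cdnw}
R.~Curticapean, S.~D\"oring, D.~Neuen, and J.~Wang.
Can you link up with treewidth?
In \emph{STACS'25}, 2025.

\bibitem{dmw}
V.~Dujmovi\'c, P.~Morin, and D.~R. Wood.
Layered separators in minor-closed graph classes with applications.
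\emph{J. Combin. Theory Ser. B}, 127:111--147, 2017.

\bibitem{fpr23}
S.~D. Fink, M.~Pfretzschner, and I.~Rutter.
Parameterized complexity of simultaneous planarity.
arXiv:2308.11401, 2023.

\bibitem{fpr26}
S.~D. Fink, M.~Pfretzschner, and I.~Rutter.
A polynomial-time algorithm for 2-SEFE.
arXiv:2612.28657, 2026.

\bibitem{fisher}
M.~E. Fisher.
On the dimer solution of planar Ising models.
\emph{J. Math. Phys.}, 7:1776--1781, 1966.

\bibitem{ft}
R.~Fulek and C.~D. T\'oth.
Atomic embeddability, clustered planarity, and thickenability.
\emph{J. ACM}, 69(2), 2022.

\bibitem{glv}
A.~Galluccio, M.~Loebl, and J.~Vondr\'ak.
Optimization via enumeration: a new algorithm for the Max Cut problem.
\emph{Math. Program.}, 90:273--290, 2001.

\bibitem{hjl}
B.~Haeupler, K.~R. Jampani, and A.~Lubiw.
Testing simultaneous planarity when the common graph is 2-connected.
\emph{J. Graph Algorithms Appl.}, 17(3):147--171, 2013.

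\bibitem{js}
M.~J\"unger and M.~Schulz.
Intersection graphs in simultaneous embedding with fixed edges.
\emph{J. Graph Algorithms Appl.}, 13(2):205--218, 2009.

\bibitem{kkw}
J.~K\'ara, J.~Kratochv\'il, and D.~R. Wood.
On the complexity of the balanced vertex ordering problem.
\emph{Discrete Math. Theor. Comput. Sci.}, 9(1), 2007.

\bibitem{korhonen}
T.~Korhonen.
A single-exponential time 2-approximation algorithm for treewidth.
In \emph{FOCS'21}, 2021.

\bibitem{leighton}
F.~T. Leighton.
\emph{Introduction to Parallel Algorithms and Architectures: Arrays, Trees, Hypercubes}.
Morgan Kaufmann, 1992.

\bibitem{sh}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.
ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{moret}
B.~M.~E. Moret.
Planar NAE3SAT is in P.
\emph{ACM SIGACT News}, 19(2):51--54, 1988.

\bibitem{pham}
A.~M. Pham.
A Pfaffian formula for the Ising partition function of surface graphs.
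arXiv:2003.02967, 2020.

\bibitem{tesler}
G.~Tesler.
Matchings in graphs on non-orientable surfaces.
\emph{J. Combin. Theory Ser. B}, 78:198--231, 2000.

\end{thebibliography}

\appendix
\section{Omitted Proofs from Section~\ref{se:general}}

\subsection{Proof of Lemma~\ref{le:sites}}

If a vertex $v$ of shared degree~3 has exclusive edges, add a new shared vertex $v^\circ$ and a shared edge $vv^\circ$, and move the exclusive edges from $v$ to $v^\circ$. Condition (O2) at $v$ then becomes the agreement of the two rotations at $v$.

If a vertex $v$ of shared degree~2 has at least three exclusive edges, subdivide a shared edge at $v$ by a new vertex $v'$. Declare $vv'$ a site whose allowed patterns are those that satisfy (O1). At all other vertices (O1) is vacuous. By Theorem~\ref{th:char} the answer is unchanged, and exactly $t$ sites are heavy.

It remains to make $G_1$ connected; $G_2$ is then treated symmetrically. Suppose that $G_1$ is disconnected. As $G_\cup$ is connected, $G_2$ contains a path of exclusive edges whose ends $a,b$ lie in different components of $G_1$ and whose inner vertices are not in $G_1$. Both $a$ and $b$ have shared degree at most~2.

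If $a$ has a shared edge, then it has one that is not a site, and we subdivide that edge by a new shared vertex $a^*$. Otherwise, if $a$ has an edge in $G_1$, we subdivide it by a new vertex $a^*$ that belongs only to $G_1$. Otherwise we put $a^*=a$. Define $b^*$ likewise, and add the exclusive edge $a^*b^*$ to $G_1$. A solution of the new instance clearly gives one of the old instance.

Conversely, take a solution of the old instance. The path from $a$ to $b$ lies in a face $f$ of $G_\cap$. Each of $a^*$ and $b^*$ is incident to a face of $G_1$ contained in $f$. Let $K$ be the union of the drawing of $G_1$ and the complement of $f$. Every component of the complement of $f$ has a connected boundary, which lies in $G_\cap$. Hence $a^*$ and $b^*$ lie in different components of $K$.

Redraw the components of $K$ in disjoint discs, each by an orientation-preserving homeomorphism of the sphere. Do this so that $a^*$ and $b^*$ are incident to the common outer face. All rotations are preserved, and so are the faces of $G_\cap$ other than $f$. The boundary walks of $f$ again bound a single face. Thus the embedding of $G_\cap$ and all patterns are unchanged, and the edge $a^*b^*$ can now be added.

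Each such step adds at most two vertices, reduces the number of components of $G_1$, and keeps the number of shared components. So $O(n)$ steps suffice.\qed

\subsection{Proof of Lemma~\ref{le:split}}

A \emph{slot} is a pair $(v,i)$ such that $v$ has degree~4 in $G_i$. The shared degree of $v$ is then not~3. A \emph{pairing} at the slot is a partition of its four edges into two pairs. A rotation \emph{respects} the pairing if the edges of each pair are consecutive. Every rotation respects exactly two of the three pairings, and its reversal respects the same two.

We \emph{split} a slot along a pairing $\pi$ as follows.
\begin{itemize}
\item If $v$ has shared degree~4, replace it in both graphs by two vertices joined by a shared edge, each taking one pair.
\item If $v$ has shared degree~2 and $\pi$ separates the shared edges, let $vv'$ be the site at $v$. If there is no such site, obtain $v'$ by subdividing a shared edge at $v$. In both cases $v'$ has no exclusive edge in $G_i$. Move the exclusive edge paired with $vv'$ from $v$ to $v'$.
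\item Otherwise one pair consists of two exclusive edges. Move them to a new vertex that belongs only to $G_i$, and join it to $v$ by an exclusive edge. If $v$ lies in a site, a pattern for the new edge is allowed if it was allowed with both old edges on the side of the new edge.
\end{itemize}
The result is a site instance with fewer slots, at most one more vertex, the same number of shared components, and no more heavy sites. Its solutions correspond to the old solutions whose rotation at the slot respects $\pi$. There are $O(n)$ slots. It therefore suffices to find in polynomial time one split that preserves the answer. We use the first of the following five cases that applies.

\paragraph{\bf Case 1: For some slot $(v,i)$, two cycles of $G_i$ meet only in $v$.}
The two cycles cannot cross at $v$. So every embedding respects the pairing that they define, and we split along it.

\medskip
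Before going on, we describe the slots to which Case~1 does not apply. We say that $(v,i)$ and $(v',i)$ are \emph{partners} if $G_i$ is the union of four connected \emph{branches} that meet only in $v$ and $v'$, each with one edge at $v$ and one at $v'$. We claim that, outside Case~1, every slot is incident to a bridge of $G_i$ or has a partner. The proof also finds the partner or the two cycles efficiently.

Suppose that $v$ is not incident to a bridge. If $G_i-v$ is disconnected, then each of its components receives two edges from $v$, and we are in Case~1. Otherwise subdivide the four edges at $v$, and take a minimal tree in $G_i-v$ that contains the four subdivision vertices. These are its leaves. If the tree has two vertices of degree~3, we are in Case~1. Otherwise it gives four internally disjoint paths from $v$ to a vertex $v'$. Suppose that some path avoiding $v$ and $v'$ joins two of the four paths. A shortest such path closes a cycle through $v$, the other two paths form a second cycle, and we are in Case~1 again. If there is no such path, then $(v',i)$ is a partner. This proves the claim.

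A partner is unique, because it is the only vertex joined to $v$ by three internally disjoint paths. Every cycle of $G_i$ through $v$ passes through the partner and uses two branches. In a planar rotation system, the rotations at two partners are mirror images of each other as cyclic orders of the branches. The following two changes preserve planarity, whatever the other rotations are:
\begin{description}
\item[(M1)] moving a bridge to another position in the rotation at one of its ends;
\item[(M2)] replacing the rotations at two partners by any other pair of mirror images.
\end{description}

\paragraph{\bf Case 2: For some slot, at least three edges at its vertex $v$ lie on shared cycles.}
Then $v$ has shared degree~4. As Case~1 does not apply, three of its edges lie in one block of $G_\cap$. Hence there is a shared theta graph $\Theta$ with paths $P_1,P_2,P_3$ and poles $v$ and $v'$. Let $e$ be the fourth edge at $v$.

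A \emph{fragment} is an edge of $G_\cup$ outside $\Theta$ with both ends on $\Theta$, or a component of $G_\cup-V(\Theta)$ together with its edges to $\Theta$. In a SEFE, each fragment lies in one face of $\Theta$. Let $F$ be the fragment that contains $e$.

\emph{(i) $F$ is attached to an inner vertex of some $P_j$.} Then $e$ is next to $P_j$ at $v$ in every solution. We split along the pairing that pairs $e$ with the first edge of $P_j$.

\emph{(ii) $F$ is attached only to $v$.} Then $e$ is a bridge of $G_\cup$. Given a solution, move $e$ to any position at $v$, the same in both graphs. Planarity and (S1) are preserved, and no site is affected. Consider (S2) for a shared cycle through $v$. If $p\in F$, both probes end with $e$. Otherwise neither probe uses $e$. So we have a solution again, and we may split along any pairing.

In the remaining situation $F$ is attached exactly to $v$ and $v'$. It contains the fourth edge $e'$ at $v'$, which is shared because $v'$ has shared degree at least~3.

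\emph{(iii) Some fragment $F'$ is attached to inner vertices of $P_j$ and $P_k$, with $j\ne k$, and either $F'$ contains a shared path between two such vertices or $F$ contains a shared path from $v$ to $v'$.} The fragment $F'$ lies in the face between $P_j$ and $P_k$. If $F$ lay there too, a path in $F$ would cross a path in $F'$, and one of them could be chosen to be shared. This is impossible. So $e$ is always next to the third path, and we split as in~(i).

\emph{(iv) Otherwise.} Given a solution, move $e$ and $e'$ between $P_1$ and $P_2$ in both graphs. We claim that the result is a solution, so that we may split along the pairing that pairs $e$ with the first edge of $P_1$.

If one of $v,v'$ has a partner in $G_i$, then they are partners of each other and the change is of type (M2). If not, then $e$ and $e'$ are bridges of $G_i$ and (M1) applies. Condition (S1) and the sites are unaffected. It remains to check (S2) for a shared cycle $Z$ through $v$ or $v'$.

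Say that $e$ \emph{corresponds} to $e'$, and that the first edge of $P_j$ corresponds to its last edge. As (iii) fails, no shared path avoiding $v$ and $v'$ joins two of $P_1,P_2,P_3,F$. Hence $Z$ consists of two paths from $v$ to $v'$, each starting and ending with corresponding edges. The new rotations at $v$ and $v'$ are mirror images. Thus corresponding edges that are not on $Z$ leave $Z$ on the same side.

Suppose first that $e\notin Z$. If $p\in F$, each of the two probes ends with $e$ or $e'$, so they agree. If $p\notin F$, the probes use neither edge and are unaffected. Suppose now that $e\in Z$. Then $F$ contains a shared path from $v$ to $v'$. As (iii) fails, no fragment is attached to inner vertices of two of the paths $P_j$. So $G_\cup$ itself consists of four branches that meet only in $v$ and $v'$. If $p$ lies in a branch not used by $Z$, each probe ends with one of the two corresponding edges of that branch, so the probes agree. Otherwise the probes end at vertices other than $v$ and $v'$, and are unaffected. This proves the claim.

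\medskip
For the remaining cases, \emph{link} two slots if they are partners, and link the two slots at every vertex of shared degree~4. Each slot has at most one link of each kind, so the slots form paths and cycles, called \emph{chains}. A link gives a bijection between the edges of its two slots.

An \emph{arrangement} of a chain assigns rotations to its slots that are mirror images along links of the first kind and equal along links of the second kind. It is determined by the rotation at any one slot. So there are at most six arrangements, and exactly six if the chain is a path. The reversal of an arrangement is an arrangement, and every solution induces one.

\paragraph{\bf Case 3: The vertex of some slot lies on a shared cycle $Z$.}
Then all vertices of its chain lie on $Z$, and the links map edges of $Z$ to edges of $Z$. In a solution, the two edges that are not on $Z$ are therefore consecutive at every slot of the chain or at none.

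If they are consecutive, exchange them at every slot of the chain. This gives an arrangement, so (S1) is preserved. Planarity is preserved by (M2) and (M1), since at a slot without a partner one of the two edges is a bridge. As Case~2 does not apply, every shared cycle through a vertex of the chain uses the same two edges there as $Z$. No edge changes its side with respect to these two edges. So (S2) and all patterns are preserved, and we have a solution again.

Let $\pi$ be a pairing at our slot that separates the two edges of $Z$. If the other two edges are not consecutive, the rotation respects $\pi$. If they are, it respects $\pi$ either before or after the exchange. So we may split along $\pi$.

\medskip
From now on no slot lies on a shared cycle, so the rotations at slots play no role in (S2). Fix a chain, and let $A$ be the set of its arrangements. If the chain is a path, two links are missing at its extremities, and we call these its \emph{ends}. For a chain with one slot, both ends are at that slot. An arrangement has a \emph{reading} at each end.
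\begin{itemize}
\item If the slot has no partner, fix an incident bridge. The reading at this \emph{bridge end} is the cyclic order of the other three edges. It is one bit, which is complemented by reversal.
\item If the link of the second kind is missing and the vertex lies in a site, the reading at this \emph{site end} gives the sides of the two exclusive edges of the slot.
\item At any other end the reading is empty.
\end{itemize}
By (M1) and (M2), replacing the arrangement in a SEFE by one with the same readings at the bridge ends gives a SEFE again. The patterns depend on the arrangement only through its readings at the site ends.

\paragraph{\bf Case 4: The chain has no site end.}
The readings consist of at most two bits, and reversal complements all of them. So we can choose at most two arrangements that, together with their reversals, attain every combination of readings that occurs in $A$. At a fixed slot of the chain, some pairing is respected by both chosen arrangements and hence by their reversals. We split along it.

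\paragraph{\bf Case 5: The chain has a site end.}
Let $r(\alpha)$ be the reading of $\alpha\in A$ at this end, and let $s(\alpha)$ be its reading at the other end. The chain is a path, so the links transport pairings between all its slots. At a site end, only one pairing fails to separate the two shared edges. There are at most two site ends, so some pairing $\pi$ separates the shared edges at each of them.

Let $A'$ be the set of the four arrangements that respect $\pi$. At a site end, they have all four possible readings, each exactly once. At a bridge end they have both readings, because $A'$ is closed under reversal. In particular, $r$ is a bijection from $A'$ to the four possible readings, and $s(A')=s(A)$.

We change the allowed patterns of the site at the first end. Write its patterns as $(r(\alpha'),\beta)$, where $\alpha'\in A'$ and $\beta$ gives the sides of the exclusive edges of the other graph. Such a pattern is now allowed if and only if
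\[
\text{there is an }\alpha\in A\text{ with }s(\alpha)=s(\alpha')\text{ such that }(r(\alpha),\beta)\text{ was allowed.}
\]
The new set is closed under exchanging the sides. We then split along $\pi$.

Given an old solution with arrangement $\alpha$, replace $\alpha$ by some $\alpha'\in A'$ with $s(\alpha')=s(\alpha)$. This gives a solution for the new patterns that respects $\pi$. Conversely, given such a solution with arrangement $\alpha'$, replace $\alpha'$ by the arrangement $\alpha$ in the condition above. This gives an old solution. In both directions the reading at the other end is unchanged. So is $\beta$: either it does not depend on the arrangement, or both ends of the chain lie in the same site and $\beta$ is the reading at the other end. Thus the answer is preserved.

\medskip
All five cases can be recognized and carried out in polynomial time, and one of them applies as long as there is a slot. When no slot is left, both graphs are subcubic.\qed

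\end{document}
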